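\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\OO{\mathcal O}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}

\begin{document}
\title{ALE spaces and a half-turn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Among Kronheimer's hyperk\"ahler ALE metrics \cite{Kron} asymptotic to $\C^2/\Gamma$ are those invariant under a circle which acts at infinity by scalars. The complexified action on the twistor space $Z\rightarrow \PP^1$ carries every point lying over $u\ne 0,\infty$ into the fibre over $u=1$. A twistor line therefore projects to a rational curve in that fibre, and in its compactification $S$. In \cite{Hit3} Hitchin determined the divisor class $Q$ of this curve for a generic line and found that $Q^2=\vert\Gamma\vert$ and $KQ=-4$. This is what links $S$ to the minitwistor theory of Honda and Nakata \cite{HN}.

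The substance of the theorem is that $Q$ is trivial on the affine part of $S$ and meets the curve at infinity twice. Hitchin obtains both facts in a compactification of the whole threefold $Z$. He takes the closure of the orbit of the line, finds its intersection with the fibre over $u=0$ by comparison with flat space and a Bialynicki-Birula stratification, and transports the cohomology class to $u=1$. For type ${\bf A_{2\ell-1}}$, Honda \cite{Honda} has since described the curves themselves in detail, starting from a resolution of the base locus of a linear system on the same threefold.

The purpose of this note is to give a proof which takes place on $S$, with no compactified threefold and no limit of orbits. Rotation through $\pi$ in the circle is isotopic to the identity, yet it maps the projection of a real twistor line to itself with the opposite orientation. So the class of the curve in the affine part is its own negative. The behaviour at infinity is visible in weighted homogeneous coordinates, and the Riemann-Hurwitz formula for $\PP^1\rightarrow \PP^1/\Gamma$ then gives $Q$ for all the groups together.

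We keep Hitchin's plan of determining $Q$ from its intersection numbers. The involution is also his: it is the real structure $\tau$ used in \cite{Hit2} and \cite[Section 6]{Hit3} to study the fixed 2-sphere, and in \cite[Section 4]{Hit3} a reversal of orientation shows that the class of the orbit vanishes on that particular sphere. Sign arguments of this kind are familiar for real divisors in twistor spaces. The simplification comes from applying $\tau$ to the projected curve, which deals with every cycle at once.

Sections \ref{twistor} and \ref{compact} recall the objects in the statement of the theorem. The proof is Section \ref{action}.

\section{The twistor space}\label{twistor}
As in \cite{Hit3}, the finite group $\Gamma\subset SU(2)$ is of type ${\bf A_{2\ell-1}}$, ${\bf D_k}$ or ${\bf E_k}$, so that it contains $-1$. Put $n=\vert\Gamma\vert/2$. The ring of $\Gamma$-invariant polynomials has homogeneous generators $x_1,x_2,x_3$ of even degrees $2w_1,2w_2,2w_3$. Let $M$ be a circle-invariant ALE space for $\Gamma$. We need the two standard descriptions of its twistor space (see \cite{HKLR}, \cite{Kron} and the account in \cite[Sections 2 and 4]{Hit2}).

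First, as a smooth manifold $Z=M\times \PP^1$. The real structure, which is antiholomorphic, and the circle action, which is holomorphic, are
\begin{equation}
\sigma(m,u)=(m,-1/\bar u),\qquad \lambda\cdot(m,u)=(\lambda m,\lambda u)\quad (\vert\lambda\vert=1).
\label{smooth}
\end{equation}
The \emph{real twistor lines} $\{m\}\times\PP^1$ are holomorphic sections with normal bundle $\OO(1)\oplus\OO(1)$. The connected family $M^c$ of sections with this normal bundle which contains them is a complex 4-manifold having $M$ as a real form. Its members are the \emph{twistor lines}.

Secondly, $Z$ is obtained from a hypersurface $f(x_1,x_2,x_3,u)=0$ in the total space of $\OO(2w_1)\oplus\OO(2w_2)\oplus\OO(2w_3)$. The fibres over $u=0,\infty$ are copies of $\C^2/\Gamma$, and these are replaced by their minimal resolutions $Z_0,Z_\infty$. The other fibres $Z_u$ are smooth affine surfaces and are unchanged. The polynomial $f$ is homogeneous for the $\C^*$-action
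\begin{equation}
\lambda\cdot(x_1,x_2,x_3,u)=(\lambda^{w_1}x_1,\lambda^{w_2}x_2,\lambda^{w_3}x_3,\lambda u)
\label{weights}
\end{equation}
and this extends the circle action. Note that for $z\in Z$ and $\lambda\in\C^*$
\begin{equation}
\sigma(\lambda\cdot z)=\bar\lambda^{-1}\cdot\sigma(z),
\label{commute}
\end{equation}
since both sides are antiholomorphic in $\lambda$ and by (\ref{smooth}) they agree on the circle.

\section{The compactified fibre}\label{compact}
Let $V\subset\C^4$ be the hypersurface $f=0$ with the origin removed. It is an open set in $Z$, and $u$ is a submersion on it. The quotient $Y=V/\C^*$ is a surface in the weighted projective space $\PP(w_1,w_2,w_3,1)$. Its part $u\ne 0$ is $Z_1$ and its part $u=0$ is the curve $\PP^1/\Gamma$.

On this curve mark the $r$ branch points of the $n$-fold covering $\PP^1\rightarrow\PP^1/\Gamma$, and let $p_1,\dots,p_r$ be their orders. (For ${\bf A_1}$ mark the two coordinate axes, each with order $1$.)
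$$\begin{array}{c|ccccc}
 & {\bf A_{2\ell-1}} & {\bf D_k} & {\bf E_6} & {\bf E_7} & {\bf E_8}\\ \hline
n & \ell & 2k-4 & 12 & 24 & 60\\
p_i & \ell,\ell & k-2,2,2 & 3,2,3 & 4,2,3 & 5,2,3
\end{array}$$
The Riemann-Hurwitz formula for the covering reads
\begin{equation}
2-r+\sum_i\frac{1}{p_i}=\frac{2}{n}.
\label{RH}
\end{equation}
Since $\lambda$ acts on $\C^2/\Gamma$ as the scalar $\pm\sqrt\lambda$, the stabilizer of a point of $V$ with $u=0$ is isomorphic to the stabilizer in $\Gamma/\pm1$ of the corresponding point of $\PP^1$. So away from the marked points $Y$ is smooth and $V\rightarrow Y$ is a principal $\C^*$-bundle.

Blowing up the marked points gives the classical compactification of $Z_1$ \cite{Pink}, a smooth rational surface $S$, denoted by $\bar Z_1$ in \cite{Hit3}. The complement of $Z_1$ consists of the proper transform $C$ of $\PP^1/\Gamma$ and disjoint exceptional curves $B_1,\dots,B_r$, with
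\begin{equation}
C^2=2-r,\qquad CB_i=1,\qquad B_i^2=-p_i,\qquad -K=2C+\sum_iB_i.
\label{boundary}
\end{equation}
In the order of the table, the $B_i$ are called $D_1,D_2$ when $r=2$ and $E,F,G$ when $r=3$.

\begin{rmk}
The relations (\ref{boundary}) are quickly recovered. At a marked point of order $p$, say $[1,0]$, the stabilizer $\Z_p\subset \C^*$ multiplies both $z_2/z_1$ and $u$ by $\lambda$. So $Y$ is locally the quotient of a plane with coordinates $(s,u)$ by the scalar action of $\Z_p$, and the blow-up is the total space of $\OO(-p)$ with $C$ as a fibre. If $\omega$ is the symplectic form along the fibres of $Z$, which has weight $1$, and $\xi$ generates the action, then $i_\xi(\omega\wedge du)/u^2$ descends to a 2-form without zeros on $Z_1$ and with a double pole on $C$. Near a marked point it is a unit times $ds\wedge du/u^2=de\wedge dt/(pet^2)$, where $e=s^p$ and $t=u/s$, so it has a simple pole on $B_i$. This gives $K$, and adjunction gives $C^2$.
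\end{rmk}

\section{The projection of a twistor line}\label{action}
A twistor line $P$ is given by polynomials $x_j(u)$ of degree at most $2w_j$. Its $\C^*$-orbit meets $Z_1$ in the image of the map
$$\phi:\C^*\rightarrow Z_1,\qquad \phi(u)=u^{-1}\cdot P(u).$$
Put $v=1/u$ and $\tilde x_j(v)=v^{2w_j}x_j(1/v)$. In the weighted homogeneous coordinates of $Y$,
\begin{equation}
\phi=[x_1(u),x_2(u),x_3(u),u]=[\tilde x_1(v),\tilde x_2(v),\tilde x_3(v),v],
\label{phi}
\end{equation}
the second expression being the first acted on by $\lambda=v^2$.

Call $P$ \emph{generic} if the points $x(0),\tilde x(0)\in\C^2/\Gamma$ are non-zero and define distinct unmarked points of $\PP^1/\Gamma$. This asks that $(P(0),P(\infty))$ avoid a proper analytic subset of $Z_0\times Z_\infty$. Evaluation $M^c\rightarrow Z_0\times Z_\infty$ is a local isomorphism, because the normal bundle is $\OO(1)\oplus\OO(1)$, so the non-generic lines form a proper analytic subset of $M^c$. Its complement is connected and dense, and meets the real form $M$.

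\begin{lem}\label{ends}
For a generic twistor line, $\phi$ extends to a map $\PP^1\rightarrow S$ which is birational onto its image. The class $Q$ of the image is the same for all generic lines, and $QC=2$, $QB_i=0$.
\end{lem}
\begin{prf}
By (\ref{phi}), near $u=0$ the map lifts to the curve $(x(u),u)$ in $V$, which at $u=0$ lies over an unmarked point. There $V\rightarrow Y$ is a principal bundle and $C$ pulls back to the divisor of $u$. Hence $\phi$ extends over $0$ and crosses $C$ transversally, away from the $B_i$. The same holds at $v=0$, and all other values of $\phi$ lie in $Z_1$. As $\phi(0)\ne\phi(\infty)$, the point $\phi(0)$ has just one preimage, where $\phi$ is an immersion. So $\phi$ has degree one onto its image, and the intersection numbers are as stated. Finally, (\ref{phi}) depends continuously on $P$ and the set of generic lines is connected.
\end{prf}

\begin{lem}\label{turn}
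The restriction of $Q$ to $H^2(Z_1,\R)$ is zero.
\end{lem}
\begin{prf}
By Lemma \ref{ends} we may take $P$ to be real, so that $\sigma(P(u))=P(-1/\bar u)$. Define $\tau:Z_1\rightarrow Z_1$ by $\tau(z)=(-1)\cdot\sigma(z)$. On the one hand, (\ref{smooth}) shows that $\tau$ is the action of $e^{i\pi}$ on $M=Z_1$. It is isotopic to the identity, and so preserves the orientation of $Z_1$ and each homology class. On the other hand, (\ref{commute}) gives
$$\tau(\phi(u))=(-\bar u)\cdot P(-1/\bar u)=\phi(-1/\bar u),$$
so $\tau$ takes the properly mapped curve $\phi:\C^*\rightarrow Z_1$ to itself with its orientation reversed. For any compact 2-cycle $\gamma$ in $Z_1$ the intersection number therefore satisfies
$$\phi\cdot\gamma=(\tau\circ\phi)\cdot\tau_*\gamma=-\phi\cdot\gamma.$$
Thus $Q$ vanishes on $\gamma$.
\end{prf}

These two lemmas give Hitchin's result \cite[Theorem 1]{Hit3}.

\begin{thm}\label{main}
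The image in $S$ of a generic twistor line has divisor class
$$Q=\frac{\vert\Gamma\vert}{2}\Big(C+\sum_i\frac{1}{p_i}B_i\Big),$$
and $Q^2=\vert\Gamma\vert$, $KQ=-4$. Explicitly,
\begin{align*}
{\bf A_{2\ell-1}}:\quad Q&=\ell C+D_1+D_2\\
{\bf D_k}:\quad Q&=(2k-4)C+2E+(k-2)F+(k-2)G\\
{\bf E_6}:\quad Q&=12C+4E+6F+4G\\
{\bf E_7}:\quad Q&=24C+6E+12F+8G\\
{\bf E_8}:\quad Q&=60C+12E+30F+20G.
\end{align*}
\end{thm}
\begin{prf}
With real coefficients, the kernel of $H^2(S)\rightarrow H^2(Z_1)$ is the image of $H^2(S,Z_1)\cong H_2(S\setminus Z_1)$, and so is spanned by $C$ and the $B_i$. By Lemma \ref{turn}, $Q=cC+\sum b_iB_i$. Now use Lemma \ref{ends} and (\ref{boundary}). From $QB_i=0$ we get $b_i=c/p_i$, and then by (\ref{RH})
$$2=QC=c\Big(2-r+\sum_i\frac1{p_i}\Big)=\frac{2c}{n}.$$
So $c=n$. The coefficients $n/p_i$ are integers, and on a rational surface a divisor class is determined by its real cohomology class. This proves the formula, and the table turns it into the list. Lastly, since $QB_i=0$, we have $Q^2=nQC=\vert\Gamma\vert$ and $KQ=-2QC=-4$.
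\end{prf}

\begin{rmk}
The theorem provides a rational function $g$ on $S$ which vanishes on the projected line and has polar divisor $nC+\sum (n/p_i)B_i$. Then $u^ng$ is regular on $V$ and of weight $n$. It extends over the origin, since the hypersurface $f=0$ is normal. So the curve is cut out by a single polynomial of weighted degree $\vert\Gamma\vert/2$. Some genericity is needed here, as it is in \cite{Hit3}: the line through a fixed point of the circle projects to a point.
\end{rmk}

\section{Examples}
\subsection{${\bf A_{2\ell-1}}$}
Here the polynomial can be seen directly. The twistor space has equation $xy=\prod_{i=1}^{2\ell}(z-a_iu)$, with the $a_i$ real and distinct. By \cite{Hit1}, a general real twistor line is
$$z=cu^2+au-\bar c,\qquad x=A\prod_i(u-\alpha_i),\qquad y=B\prod_i(u-\beta_i),$$
where $z-a_iu=c(u-\alpha_i)(u-\beta_i)$ and $AB=c^{2\ell}$. The product $\kappa=\alpha_i\beta_i=-\bar c/c$ is independent of $i$. The involution $u\mapsto\kappa/u$ fixes $z/u$ and takes $x/u^\ell$ to a constant multiple $\rho y/u^\ell$. The sum of these two is an invariant Laurent polynomial, hence a polynomial $h(z/u)$ of degree at most $\ell$. So the projected line lies on the curve $x+\rho y=h(z)$ in $Z_1$, which has weighted degree $\ell$. These are the hyperplane sections studied in \cite{Honda}.

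\subsection{${\bf A_3}$}
The real structure cannot be left out of the argument. For $\ell=2$ keep $z$ as above but distribute the roots differently:
$$x=(u-\alpha_1)(u-\beta_1)(u-\alpha_3)(u-\alpha_4),\qquad y=c^4(u-\alpha_2)(u-\beta_2)(u-\beta_3)(u-\beta_4).$$
This is still a section of $Z$. The coordinate $x/z^2$ on $\PP^1/\Gamma$ takes the values $\alpha_3\alpha_4/(\kappa c^2)$ and $1/c^2$ at its two ends, and these are unmarked and distinct. So, as in Lemma \ref{ends}, its projection meets $C$ twice and misses $D_1$ and $D_2$. But it also misses the closure $L$ of the line $x=0$, $z=a_2$ in $Z_1$, whereas $(2C+D_1+D_2)L>0$. Its class is therefore not $Q$, and the section does not belong to $M^c$. Lemma \ref{turn} is the step which distinguishes the twistor lines from such solutions of the equation.

\end{document}
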